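# A short proof of the quantitative Tracy–Widom law for sparse random matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bucht, Schnelli and Xu proved that the recentred largest eigenvalue of a sparse random matrix converges to the Tracy–Widom law at rate $N^{\omega}(N^{-1/3}+N^{2/3}q^{-4})$. Their proof rests on a computer-verified cancellation that combines 4288 identities. We give a short proof by hand, in which the cancellation follows from a Wick rule and the recursion $p_{n+1}-2p_n+p_{n-1}\approx0$. The random-matrix inputs are the boundedness of resolvent entries and the convergence rate for the GOE.

## 1. Introduction

Fix $\delta\in(0,1/2]$ and $C_0>0$. Let $H$ be a real symmetric $N\times N$ matrix whose entries $(H_{ab})_{a\le b}$ are i.i.d., with

$$
\mathbb EH_{ab}=0,\qquad \mathbb EH_{ab}^2=\frac1N,\qquad \mathbb E|H_{ab}|^k\le\frac{C_0^k}{Nq^{k-2}}\quad(k\ge3),\qquad N^\delta\le q\le N^{1/2}.\tag{1}
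$$

Write $c_k$ for the $k$-th cumulant, and define $\kappa_k$ by $c_k(H_{ab})=(k-1)!\,\kappa_k/(Nq^{k-2})$. For a real symmetric matrix $M$, let $\lambda(M)$ be its largest eigenvalue and put

$$
\chi(M)=\frac1N\operatorname{Tr}M^2-1=\frac1N\sum_{a,b}\Big(M_{ab}^2-\frac1N\Big).
$$

**Theorem 1.** For $r_0\in\mathbb R$, $\omega>0$ and $N\ge N_0(r_0,\omega,\delta,C_0)$,

$$
\sup_{r>r_0}\Big|\mathbb P\Big(N^{2/3}\Big(\lambda(H)-2-\frac{6\kappa_4}{q^2}-\chi(H)\Big)\le r\Big)-\mathrm{TW}_1(r)\Big|\le N^\omega\Big(\frac1{N^{1/3}}+\frac{N^{2/3}}{q^4}\Big).
$$

This is the main theorem of Bucht, Schnelli and Xu [BSX]. They also assume $\kappa_4\ge c>0$, which we do not need, and $q\ge N^{1/6+\delta}$. The bound is trivial for $q\le N^{1/6}$.

### Previous work

Convergence to $\mathrm{TW}_1$ was proved for $q\gg N^{1/3}$ in [EKYY2], and for $q\gg N^{1/6}$, with a deterministic shift, in [LS]. The random shift $\chi$ was identified in [HLY]. Further corrections allow any $q\ge N^\delta$ [L, HY]. The loop-equation characterisation in [BH] gives another route to universality, with qualitative convergence criteria.

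The rate $N^{-2/3}$ for the suitably centred GOE is due to Johnstone and Ma [JM]. For Wigner matrices, Bourgade [B] obtained $N^{-2/9+\omega}$, and Schnelli and Xu [SX] obtained $N^{-1/3+\omega}$.

To our knowledge, [BSX] contains the only previous proof of Theorem 1. It uses the optimal local law and rigidity of [L, HY], the Wigner rate of [SX], and a separate comparison argument for the expected density of states. Its fourth-order cancellation is verified by solving a $13852\times14246$ linear system by computer.

### What is new

Our proof uses none of these four ingredients. Let $W$ be a GOE matrix independent of $H$, with variance $1/N$ off the diagonal and $2/N$ on it. We prove the following comparison directly.

**Theorem 2.** Fix $\varepsilon,D>0$ and put $\Delta=N^\varepsilon(N^{-1}+q^{-4})$. For large $N$ and all $x$ with $|x-2|\le N^{-1/2}$,

$$
\mathbb P(\lambda(W)\le x-\Delta)-N^{-D}\le\mathbb P\Big(\lambda(H)-\frac{6\kappa_4}{q^2}-\chi(H)\le x\Big)\le\mathbb P(\lambda(W)\le x+\Delta)+N^{-D}.
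$$

There are three steps.

1. We smooth the indicator of $\{\lambda-\chi\le x\}$ by $\Phi=(1+\operatorname{Tr}e^{N(M-\chi(M)-x)})^{-1}$. All derivatives of $\Phi$ in the matrix entries are controlled by $\partial_x\Phi$ (Section 2).
2. We compute with these derivatives without expanding them in resolvent entries. The gradient of $\Phi$ commutes with $M$, which gives a Wick rule. Apart from an explicit term, the gradient is concentrated on eigenvalues near $2$, which gives a three-term recursion. These two facts yield the whole cancellation (Section 3).
3. Along an interpolation from $W$ to $H$, the function $\mathbb E\Phi$ satisfies a transport inequality. The error terms are absorbed by shifting $x$, so no density estimate is needed (Section 4).

Several ideas have antecedents. Edge comparison goes back to [EYY], cumulant expansions in random matrix theory to [KKP], and interpolation with a moving edge is used in [LS]. Lemma 7 is the counterpart of the unmatched-index and trace-reduction arguments of [EYY, SX]. Soft maxima are used in eigenvalue comparisons in [LLM]. Comparison errors proportional to a small probability appear in [EX].

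### The two quoted results

Let $G(z)=(M-z)^{-1}$.

**Fact A (bounded resolvent entries).** Fix $\sigma,\tau\in(0,1/2)$ and $B>0$. Let $M$ be real symmetric with independent centred entries on and above the diagonal. Suppose that $|M_{ab}|\le N^{-\sigma}$, and that the variances equal $1/N$ off the diagonal and lie in $[1/N,2/N]$ on it. Then, for large $N$ and every $E\in\mathbb R$,

$$
\mathbb P\Big(\max_{a,b}|G_{ab}(E+iN^{\tau-1})|>2\Big)\le N^{-B}.
$$

This follows from the weak local law [HKM, Theorem 2.2], on taking $f=0$, $q=N^\sigma/2$, $r=\log N$ and $t$ a large constant there. The first such law for sparse matrices is in [EKYY1].

**Fact B ([JM, Theorem 2]).** Let $\nu_n$ be the largest eigenvalue of the $n\times n$ GOE with off-diagonal variance $1$. For even $n$ and $r\ge r_0$,

$$
\big|\mathbb P\big((n-1)^{1/6}(\nu_n-\sqrt{4n-2})\le r\big)-\mathrm{TW}_1(r)\big|\le C(r_0)\,n^{-2/3}.
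$$

We also use the standard facts that $\mathrm{TW}_1$ has a bounded density and that $1-\mathrm{TW}_1(r)\le Ce^{-r}$.

## 2. The observable and its derivatives

We write $U\prec V$, or $U=O_\prec(V)$, if $\mathbb P(|U|>N^\tau V)\le N^{-B}$ for all fixed $\tau,B>0$ and large $N$. This includes deterministic $U$. All bounds are uniform in $t$, $x$ and matrix indices.

### 2.1 The interpolation

For $t\in[0,1]$ let

$$
X=\sqrt t\,H+\sqrt{1-t}\,W .
$$

The law of $X$ is invariant under conjugation by permutation matrices. Since $q^2\le N$, every entry $y$ of $H$, $W$ or $X$ satisfies

$$
\mathbb E|y|^k+|c_k(y)|\le \frac{C_k}{Nq^{k-2}}\le \frac{C_k}{q^{k}}\qquad(k\ge2).\tag{2}
$$

In particular, $y\prec q^{-1}$ and each $\kappa_k$ is bounded. Define

$$
K(M)=1+\max_{a,b}|M_{ab}|+\sup_{E\in\mathbb R}\max_{a,b}|G_{ab}(E+i/N)| .
$$

The last term is at most $N$, so each moment of $K(X)$ is bounded by a power of $N$.

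**Lemma 3.** We have $K(X)\prec1$, $\chi(X)\prec N^{-1/2}$ and $\chi(W)\prec N^{-1}$.

*Proof.* Letting $k\to\infty$ in (1) gives $|H_{ab}|\le C_0/q$ almost surely. On the event $|W_{ab}|>N^{-1/4}$, replace $|W_{ab}|$ by its conditional root mean square on that event, keeping the sign. This preserves means and variances and makes the entries $O(N^{-1/4})$. It changes $W$ with superpolynomially small probability. Hence the conclusion of Fact A holds for $X$.

The Ward identity $\|Ge_a\|^2=\operatorname{Im}G_{aa}/\eta$, where $\eta=\operatorname{Im}z$, gives $|\partial_\eta G_{ab}|\le\eta^{-1}\max_{c,d}|G_{cd}|$. So $\eta\max_{a,b}|G_{ab}(E+i\eta)|$ is nondecreasing in $\eta$, as observed in [BKY]. Therefore $\max_{a,b}|G_{ab}(E+i/N)|\prec1$ for each $E$. This quantity is $N^2$-Lipschitz in $E$ and is at most $1$ when $|E|\ge\|X\|+1$. Since $\|X\|\prec N$, a union bound over a grid gives $K(X)\prec1$.

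Finally, $\mathbb E\operatorname{Tr}X^2=N+O(1)$. Rosenthal's inequality and (2) bound the $p$-th central absolute moment of $\operatorname{Tr}X^2$ by $C_p(N/q^2)^{p/2}$ for $p\ge2$. Thus $\chi(X)\prec(q\sqrt N)^{-1}$. For $W$ we may take $q=\sqrt N$. ∎

### 2.2 The observable

Let $\phi(y)=(1+e^y)^{-1}$. For $x\in\mathbb R$, define the following functions of $M$:

$$
T=\operatorname{Tr}e^{NM},\qquad \rho=\frac{e^{NM}}{T},\qquad Y=\log T-N(\chi+x),
$$

$$
\Phi=\phi(Y),\qquad \psi=-\phi'(Y)=\Phi(1-\Phi),\qquad P=2N\psi\rho .
$$

Here $\rho$ and $P$ are symmetric matrices, and the others are scalars. We have

$$
0\le Y-N(\lambda-\chi-x)\le\log N,\qquad 0<\psi\le e^{-|Y|},\qquad \partial_x\Phi=N\psi.\tag{3}
$$

Let $\partial_{ab}$ be the derivative in the direction $e_ae_b^{\mathsf T}+e_be_a^{\mathsf T}$, also when $a=b$. Then, for all $a,b$,

$$
\partial_{ab}Y=(2N\rho-4M)_{ab},\qquad \partial_{ab}\Phi=4M_{ab}\psi-P_{ab}.\tag{4}
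$$

The letter $\Gamma$ denotes a monomial $\partial_{a_1b_1}\cdots\partial_{a_db_d}$ of bounded degree $d\ge0$. Constants may depend on $d$. Call a smooth function $g$ of $M$ **tame** if, for every $\Gamma$,

$$
|\Gamma g|\le CK^C\psi\qquad\text{for all }M .
$$

Derivatives of tame functions are tame.

**Lemma 4.** The functions $\psi$, $P_{ab}$ and $\partial_{ab}\Phi$ are tame. Moreover,

$$
|\Gamma((M-2)P)_{ab}|\le CK^C\big(|\lambda-2|+N^{-1}\big)\psi.\tag{5}
$$

*Proof.* Let $\mathcal C$ be the positively oriented boundary of the half-strip $\{\operatorname{Re}z\le\lambda+1/N,\ |\operatorname{Im}z|\le1/N\}$. On its horizontal sides, $|G_{ab}|\le K$. For $z$ on its vertical side, put $z_0=\lambda+(1+i)/N$. The spectral theorem and the Ward identity give

$$
\|G(z)e_a\|^2\le2\|G(z_0)e_a\|^2\le2NK .
$$

Since $G(z)=G(z_0)+(z-z_0)G(z)G(z_0)$, we get $|G_{ab}|\le4K$ on all of $\mathcal C$.

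For $n\in\{0,1\}$, Cauchy's formula reads

$$
(M-2)^ne^{NM}=-\frac1{2\pi i}\int_{\mathcal C}(z-2)^ne^{Nz}G(z)\,dz .
$$

It holds with the same contour for all matrices near $M$. Differentiate it using $\partial_{cd}G_{ab}=-G_{ac}G_{db}-G_{ad}G_{cb}$. Since $e^{N\lambda}\le T$,

$$
\big|\Gamma\big(N(M-2)^ne^{NM}\big)_{ab}\big|\le CK^CN\int_{\mathcal C}|z-2|^n|e^{Nz}|\,|dz|\le CK^C\big(|\lambda-2|+N^{-1}\big)^n\,T .
$$

Now $\partial_{ab}T=2N(e^{NM})_{ab}$, so $|\Gamma T|\le CK^CT$ and hence $|\Gamma T^{-1}|\le CK^CT^{-1}$. By Leibniz' rule,

$$
|\Gamma(N(M-2)^n\rho)_{ab}|\le CK^C\big(|\lambda-2|+N^{-1}\big)^n.\tag{6}
$$

In particular, $|\Gamma\partial_{ab}Y|\le CK^C$ by (4).

Every derivative of $\phi$ equals $\phi'$ times a polynomial in $\phi$. The chain rule therefore shows that $\psi$ is tame. The other claims follow from (4), (6) and Leibniz' rule. ∎

Inside an expectation, functions of $M$ are first differentiated and then evaluated at $M=X$. From now on $0<t<1$ and $D>0$ is fixed. Put

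$$
\mu=\mathbb E\psi+N^{-D},\qquad \theta=q^{-2}+N^{-1/2}+|x-2| .
$$

If $\zeta\prec1$ and $\mathbb E\zeta^2\le N^C$, then $\mathbb E|\zeta|\psi\prec\mu$: split according to whether $|\zeta|\le N^\tau$, and use $\psi\le1$ and Cauchy–Schwarz on the complement. Hence

$$
\mathbb E|g|\prec\mu\qquad\text{for tame }g.\tag{7}
$$

By (3),

$$
|\lambda-2|\le|x-2|+|\chi|+\frac{|Y|+\log N}{N},\qquad |Y|\psi\le\sqrt N\big(\psi+e^{-\sqrt N}\big).
$$

So (5) and Lemma 3 give, in the same way,

$$
\mathbb E\,\Gamma(MP)_{ab}=2\,\mathbb E\,\Gamma P_{ab}+O_\prec(\theta\mu).\tag{8}
$$

No rigidity is needed here, because the weight $\psi$ itself confines $\lambda-\chi$ to the vicinity of $x$.

### 2.3 Cumulant expansion

Fix an integer $\ell\ge5$ with $\delta\ell\ge D+2$.

**Lemma 5.** Let $g$ be tame, and let $(y,s)$ be one of $(X_{ab},1)$, $(H_{ab},\sqrt t)$ or $(W_{ab},\sqrt{1-t})$. For $a\ne b$,

$$
s^{-1}\mathbb E[yg]=\sum_{k=1}^{\ell}\frac{c_{k+1}(y)}{k!}\,s^{k-1}\,\mathbb E\,\partial_{ab}^kg+O_\prec(\mu/N^2).\tag{9}
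$$

For $a=b$ the same holds with $\partial_{aa}/2$ in place of $\partial_{ab}$. In both cases, $s^{-1}\mathbb E[yg]\prec\mu/N$.

*Proof.* Regard $g(X)$ as a function $F(y)$, conditionally on the remaining independent variables. For a polynomial $F$ of degree at most $\ell$, the identity

$$
\mathbb E[yF(y)]=\sum_{k=1}^\ell\frac{c_{k+1}(y)}{k!}\,\mathbb EF^{(k)}(y)
$$

is the moment–cumulant recursion. Apply it to the Taylor polynomial of $F$ at $0$. The $k$-th derivative of the Taylor remainder is at most $|y|^{\ell+1-k}S$ in absolute value, where $S=\sup_{0\le v\le1}|F^{(\ell+1)}(vy)|$. By (2) and Cauchy–Schwarz, the identity holds for $F$, in full expectation, with error at most $Cq^{-\ell-2}(\mathbb ES^2)^{1/2}$.

Tameness gives $S\le Cs\sup K(X')^C$. Here $X'$ differs from $X$ only in the entries $(a,b)$ and $(b,a)$, and by at most $|y|$. If $4|y|K(X)\le1$, the resolvent identity $G'=G-G(X'-X)G'$ gives $K(X')\le2K(X)$. This condition fails with superpolynomially small probability, and $K(X')\le K(X)+N+|y|$ always holds. Thus $(\mathbb ES^2)^{1/2}\prec s$.

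Since $q^{-\ell}\le\mu/N^2$, this proves (9). The last claim follows from (2) and (7). ∎

## 3. The cancellation

In this section every monomial $\Gamma$ is a product of factors $\partial_{ab}$ with $a\ne b$. We identify $\Gamma$ with the loopless multigraph having one edge $ab$ for each factor. We write $\Gamma/\partial_{ab}$ for the monomial with one such factor removed. Sums over edges count multiplicity. A vertex is **new** if it differs from all vertices already in use.

**Lemma 6 (integration by parts).** Let $A$ be one of the matrices $P$, $(\partial_{ab}\Phi)_{a,b}$ or $(\partial_{ab}\psi)_{a,b}$. For any $\Gamma$, any $a,b$ (possibly equal), and a new vertex $j$,

$$
\mathbb E\,\Gamma(MA)_{ab}=\sum_{\text{edges }ac\text{ of }\Gamma}\mathbb E\,(\Gamma/\partial_{ac})A_{cb}+\sum_{k=1}^{\ell}\gamma_k\,\mathbb E\,\Gamma\partial_{aj}^kA_{jb}+O_\prec(\mu/N).\tag{10}
$$

Here $\gamma_k=Nc_{k+1}(X_{12})/k!$, so $\gamma_1=1$ and $\gamma_k=O(q^{1-k})$.

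*Proof.* Apply Leibniz' rule to $\sum_iM_{ai}A_{ib}$. The terms in which a derivative hits $M_{ai}$ give the first sum in (10).

What remains is $\sum_i\mathbb E[X_{ai}\,\Gamma A_{ib}]$. Each summand is $O_\prec(\mu/N)$ by Lemma 5. By permutation invariance, the $N-O(1)$ summands with $i$ new are equal. The sum is therefore $N\,\mathbb E[X_{aj}\,\Gamma A_{jb}]+O_\prec(\mu/N)$. Now apply (9). ∎

Let $e,e'$ be distinct edges of $\Gamma$ at a vertex $a$, and let $b$ be new. Form $\Gamma_e$ by detaching $e$ from $a$ and attaching it to $b$. Form $\Gamma_{e,e'}$ by doing this to both $e$ and $e'$. Call a graph **odd** if it has a vertex of odd degree.

**Lemma 7 (Wick rule).** Let $f\in\{\Phi,\psi\}$.

(i) If $\Gamma$ is odd, then $\mathbb E\,\Gamma f\prec\mu/N$.

(ii) For any $\Gamma$ and any edge $e$ at a vertex $a$,

$$
\mathbb E\,\Gamma f=\sum_{e'\ne e\text{ at }a}\mathbb E\,\Gamma_{e,e'}f+O_\prec(q^{-2}\mu).
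$$

*Proof.* Since $f$ is a function of $Y$, (4) shows that $A=(\partial_{cd}f)_{c,d}$ is a scalar multiple of $2N\rho-4M$. It is symmetric and commutes with $M$. Hence

$$
(MA)_{ba}=(MA)_{ab}.
$$

Apply $\mathbb E\,\Gamma_e$ to both sides and use (10). On the left, the only edge at $b$ is $e$, and it contributes $\mathbb E\,\Gamma f$. On the right, each edge $e'$ at $a$ contributes $\mathbb E\,\Gamma_{e,e'}f$. The terms with $k=1$ both equal $\mathbb E\,\Gamma_e\partial_{aj}\partial_{jb}f$ and cancel. Thus

$$
\mathbb E\,\Gamma f=\sum_{e'\ne e\text{ at }a}\mathbb E\,\Gamma_{e,e'}f+\sum_{k=2}^{\ell}\gamma_k\,\mathbb E\,\Gamma_e\big(\partial_{aj}^k\partial_{jb}-\partial_{bj}^k\partial_{ja}\big)f+O_\prec(\mu/N).\tag{11}
$$

(i) We show by induction on $n$ that $\mathbb E\,\Gamma f\prec(q^{-n}+N^{-1})\mu$ for all odd $\Gamma$. The case $n=0$ is (7).

Assume the claim for $n$. An odd graph has at least two vertices of odd degree. Use (11) with $a$ one of them. The degree of the other does not change, so every graph on the right is odd. By the induction hypothesis, the second sum is $O_\prec((q^{-n-1}+N^{-1})\mu)$.

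In the first sum, the degree of $a$ has dropped by two. Apply (11) to these graphs at the same vertex $a$, and repeat. When $a$ has degree one, the first sum is empty. This proves the claim for $n+1$. Taking $n\ge1/\delta$ gives (i).

(ii) In the terms of (11) with $k=2$, the vertex $j$ has degree three, so (i) applies. The terms with $k\ge3$ are $O_\prec(q^{-2}\mu)$ by (7). ∎

**Lemma 8 (cycles).** We have

$$
\mathbb E\,\partial_{12}^2\partial_{34}^2\Phi\prec\theta\mu,\qquad \mathbb E\,\partial_{12}\partial_{23}\partial_{34}\partial_{41}\Phi=-8\,\mathbb E\psi+O_\prec(\theta\mu).
$$

*Proof.* We first convert between $P$ and $\Phi$. Let $c\ne d$, and let $m$ be the multiplicity of the edge $cd$ in $\Gamma$. By (4), Leibniz' rule and the bound $\mathbb E[X_{cd}\,\Gamma\psi]\prec\mu/N$,

$$
\mathbb E\,\Gamma P_{cd}=4m\,\mathbb E\,(\Gamma/\partial_{cd})\psi-\mathbb E\,\Gamma\partial_{cd}\Phi+O_\prec(\mu/N).\tag{12}
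$$

The first term is absent if $m=0$.

Let $R$ be either $1$ or $\partial_{56}^2$. Put $p_0=0$, and for $1\le n\le4$ put

$$
\Pi_n=R\,\partial_{12}\partial_{23}\cdots\partial_{n-1,n},\qquad p_n=\mathbb E\,\Pi_nP_{n1},
$$

with $\Pi_1=R$. For $1\le n\le3$, apply (10) with $A=P$, $\Gamma=\Pi_n$ and $(a,b,j)=(n,1,n+1)$. The terms are as follows.

- The left side is $2p_n+O_\prec(\theta\mu)$, by (8).
- The first sum is $p_{n-1}$.
- The term $k=1$ is $p_{n+1}$.
- The term $k=2$ is $O_\prec(\mu/N)$. Indeed, (12) expresses it through graphs in which $j$ has degree one or three, and Lemma 7(i) applies.
- The terms $k\ge3$ are $O_\prec(q^{-2}\mu)$.

Hence

$$
p_{n+1}-2p_n+p_{n-1}\prec\theta\mu\qquad(n=1,2,3).
$$

Since $\operatorname{Tr}P=2N\psi$, permutation invariance and (7) give $p_1=2\,\mathbb ER\psi+O_\prec(\mu/N)$. Therefore

$$
p_n=2n\,\mathbb ER\psi+O_\prec(\theta\mu)\qquad(1\le n\le4).\tag{13}
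$$

For $n=2$ and $R=\partial_{56}^2$, formula (12) reads

$$
p_2=4\,\mathbb ER\psi-\mathbb E\,\partial_{56}^2\partial_{12}^2\Phi+O_\prec(\mu/N).
$$

Comparing with (13) and relabelling gives the first claim. This is the step where the random shift $\chi$ is needed.

For $n=4$ and $R=1$, formula (12) reads

$$
p_4=-\mathbb E\,\partial_{12}\partial_{23}\partial_{34}\partial_{41}\Phi+O_\prec(\mu/N).
$$

Comparing with (13) gives the second claim. ∎

Now apply Lemma 7(ii) to $\partial_{12}^4$, first at vertex $1$ and then at vertex $2$. After relabelling vertices,

$$
\begin{aligned}
\mathbb E\,\partial_{12}^4\Phi&=3\,\mathbb E\,\partial_{12}^2\partial_{23}^2\Phi+O_\prec(q^{-2}\mu)\\
&=3\,\mathbb E\,\partial_{12}^2\partial_{34}^2\Phi+6\,\mathbb E\,\partial_{12}\partial_{23}\partial_{34}\partial_{41}\Phi+O_\prec(q^{-2}\mu).
\end{aligned}
$$

By Lemma 8,

$$
\boxed{\ \mathbb E\,\partial_{12}^4\Phi=-48\,\mathbb E\psi+O_\prec(\theta\mu).\ }\tag{14}
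$$

This identity replaces the computer-assisted cancellation of [BSX].

## 4. Proof of Theorem 2

The statement weakens as $\varepsilon$ grows, so we may assume $\varepsilon\le\delta$. Then $\Delta\le q^{-2}+N^{-1/2}$. Put $L=6\kappa_4/q^2$ and $u(t,x)=\mathbb E\Phi$. By dominated convergence, $u$ is continuous on $[0,1]\times\mathbb R$ and is $C^1$ for $0<t<1$. By (3), $\partial_xu=N\,\mathbb E\psi$.

**The transport inequality.** The chain rule gives

$$
\partial_tu=\frac14\sum_{a,b}\mathbb E\Big[\Big(\frac{H_{ab}}{\sqrt t}-\frac{W_{ab}}{\sqrt{1-t}}\Big)\partial_{ab}\Phi\Big].
$$

Apply Lemma 5 with $g=\partial_{ab}\Phi$. The $N$ diagonal terms contribute $O_\prec(\mu)$ in total. For $a\ne b$, the second cumulants of $H_{ab}$ and $W_{ab}$ cancel, and $W_{ab}$ has no higher cumulants. By permutation invariance,

$$
\partial_tu=\frac{N-1}4\sum_{k=3}^{\ell+1}\frac{\kappa_k\,t^{k/2-1}}{q^{k-2}}\,\mathbb E\,\partial_{12}^k\Phi+O_\prec(\mu).
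$$

The terms $k=3,5$ are $O_\prec(\mu)$ by Lemma 7(i). The terms $k\ge6$ are $O_\prec(Nq^{-4}\mu)$ by (7). The term $k=4$ is given by (14). Altogether,

$$
\partial_tu+2Lt\,\partial_xu\prec\big(N^{-1}+q^{-2}\theta\big)N\mu .
$$

Suppose that $|x-2|\le C_1(q^{-2}+N^{-1/2})$, where $C_1$ is any fixed constant. Then $q^{-2}\theta\le C(q^{-4}+N^{-1})$. Since $N\mu=\partial_xu+N^{1-D}$, we obtain, for large $N$,

$$
|\partial_tu+2Lt\,\partial_xu|\le\Delta\,\partial_xu+N^{1-D}.\tag{15}
$$

**Integration.** Let $|x-2|\le N^{-1/2}+\Delta$, and consider the curves

$$
x_\pm(t)=x+Lt^2\pm(1-t)\Delta .
$$

For a suitable $C_1$ they stay in the range of (15). Therefore

$$
\frac d{dt}u(t,x_+(t))\le N^{1-D},\qquad \frac d{dt}u(t,x_-(t))\ge-N^{1-D}.
$$

Integrating over $0<t<1$ gives

$$
u(0,x-\Delta)-N^{1-D}\le u(1,x+L)\le u(0,x+\Delta)+N^{1-D}.\tag{16}
$$

**Removing the smoothing.** Since $N\Delta\ge N^\varepsilon$, (3) implies that for large $N$ and all $M$ and $x$,

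$$
\mathbf 1\{\lambda-\chi\le x-\Delta\}-N^{-D}\le\Phi\le\mathbf 1\{\lambda-\chi\le x+\Delta\}+N^{-D}.
$$

Also, $\mathbb P(|\chi(W)|>\Delta)\le N^{-D}$ by Lemma 3. For $|x-2|\le N^{-1/2}$, these bounds and (16) give

$$
\begin{aligned}
\mathbb P\big(\lambda(H)-\chi(H)\le x+L\big)&\le u(1,x+\Delta+L)+N^{-D}\\
&\le u(0,x+2\Delta)+2N^{1-D}\\
&\le\mathbb P\big(\lambda(W)\le x+4\Delta\big)+4N^{1-D}.
\end{aligned}
$$

In the same way, the left side is at least $\mathbb P(\lambda(W)\le x-4\Delta)-4N^{1-D}$. Replacing $(\varepsilon,D)$ by $(\varepsilon/2,D+2)$ proves Theorem 2. ∎

## 5. Proof of Theorem 1

The variable $\sqrt N\lambda(W)$ has the law of $\nu_N$. By interlacing, we can couple $\nu_{N-1}\le\nu_N\le\nu_{N+1}$. For $|n-N|\le1$ and $|r|\le2N^{1/6}$,

$$
(n-1)^{1/6}\big(2\sqrt N+rN^{-1/6}-\sqrt{4n-2}\big)=r+O(N^{-1/3}).
$$

Apply Fact B with $n=N$ if $N$ is even, and with $n=N\pm1$ if $N$ is odd. Since $\mathrm{TW}_1$ is Lipschitz,

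$$
\mathbb P\big(N^{2/3}(\lambda(W)-2)\le r\big)=\mathrm{TW}_1(r)+O(N^{-1/3})\qquad(r_0-1\le r\le2N^{1/6}).\tag{17}
$$

Let $F_N(r)$ be the probability in Theorem 1. Take $\varepsilon=\omega/2$ and $D=1$ in Theorem 2, and put

$$
\beta=N^{2/3}\Delta=N^{\omega/2}\big(N^{-1/3}+N^{2/3}q^{-4}\big).
$$

If $\beta>1$ there is nothing to prove. Otherwise, Theorem 2 with $x=2+N^{-2/3}r$, together with (17) at $r\pm\beta$, gives

$$
|F_N(r)-\mathrm{TW}_1(r)|\le C\beta\qquad(r_0<r\le N^{1/6}).
$$

For $r>N^{1/6}$, both $F_N(r)$ and $\mathrm{TW}_1(r)$ lie in $[1-C\beta,1]$. This follows from monotonicity, the bound just proved at $r=N^{1/6}$, and the right tail of $\mathrm{TW}_1$.

Since $C\beta\le N^{\omega/2}\beta$ for large $N$, Theorem 1 follows. ∎

## References

- **[B]** P. Bourgade, *Extreme gaps between eigenvalues of Wigner matrices*, J. Eur. Math. Soc. 24 (2022).
- **[BH]** P. Bourgade, J. Huang, *Loop equations characterize random matrix statistics*, arXiv:2607.07617.
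- **[BKY]** R. Bauerschmidt, A. Knowles, H.-T. Yau, *Local semicircle law for random regular graphs*, Comm. Pure Appl. Math. 70 (2017).
- **[BSX]** T. Bucht, K. Schnelli, Y. Xu, *Quantitative Tracy–Widom laws for sparse random matrices*, arXiv:2507.19340.
- **[EKYY1]** L. Erdős, A. Knowles, H.-T. Yau, J. Yin, *Spectral statistics of Erdős–Rényi graphs I: Local semicircle law*, Ann. Probab. 41 (2013).
- **[EKYY2]** L. Erdős, A. Knowles, H.-T. Yau, J. Yin, *Spectral statistics of Erdős–Rényi graphs II: Eigenvalue spacing and the extreme eigenvalues*, Comm. Math. Phys. 314 (2012).
- **[EX]** L. Erdős, Y. Xu, *Small deviation estimates for the largest eigenvalue of Wigner matrices*, Bernoulli 29 (2023).
- **[EYY]** L. Erdős, H.-T. Yau, J. Yin, *Rigidity of eigenvalues of generalized Wigner matrices*, Adv. Math. 229 (2012).
- **[HKM]** Y. He, A. Knowles, M. Marcozzi, *Local law and complete eigenvector delocalization for supercritical Erdős–Rényi graphs*, Ann. Probab. 47 (2019); arXiv:1808.09437.
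- **[HLY]** J. Huang, B. Landon, H.-T. Yau, *Transition from Tracy–Widom to Gaussian fluctuations of extremal eigenvalues of sparse Erdős–Rényi graphs*, Ann. Probab. 48 (2020).
- **[HY]** J. Huang, H.-T. Yau, *Edge universality of sparse random matrices*, arXiv:2206.06580.
- **[JM]** I. M. Johnstone, Z. Ma, *Fast approach to the Tracy–Widom law at the edge of GOE and GUE*, Ann. Appl. Probab. 22 (2012); arXiv:1110.0108.
- **[KKP]** A. Khorunzhy, B. Khoruzhenko, L. Pastur, *Asymptotic properties of large random matrices with independent entries*, J. Math. Phys. 37 (1996).
- **[L]** J. Lee, *Higher order fluctuations of extremal eigenvalues of sparse random matrices*, preprint (2021).
- **[LLM]** B. Landon, P. Lopatto, J. Marcinek, *Comparison theorem for some extremal eigenvalue statistics*, Ann. Probab. 48 (2020).
- **[LS]** J. O. Lee, K. Schnelli, *Local law and Tracy–Widom limit for sparse random matrices*, Probab. Theory Related Fields 171 (2018).
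- **[SX]** K. Schnelli, Y. Xu, *Convergence rate to the Tracy–Widom laws for the largest eigenvalue of Wigner matrices*, Comm. Math. Phys. 393 (2022).
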